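\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{{\rm i}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\ba}{{\bf a}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Hm}{H^\epsilon_{mech}}
\newcommand{\Ve}{V^{eff}_m}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Freezing of the energy of a soliton: a proof without normal forms}
\author{Claude}
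\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bambusi and Maspero proved that an NLS soliton moving in a small potential $\epsilon V$ keeps its mechanical energy, up to an error $O(\epsilon^{3/2})$, for times $\epsilon^{-r}$ with $r$ arbitrary. We give a short proof under the same assumptions, which uses neither Darboux coordinates nor a normal form. The part of the field that follows the soliton is computed by $r$ steps of an explicit iteration. One Strichartz estimate and one energy identity control the rest.
\end{abstract}

\section{Introduction and Statement of the Result}

\subsection{Introduction}
We study the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\im\partial_t\psi=-\Delta\psi-f(\psi)+\epsilon V(x)\psi,\qquad f(\psi):=\beta'(|\psi|^2)\psi,\qquad x\in\R^3,
\end{equation}
for small $\epsilon>0$. The potential $V$ is a real Schwartz function, and $\beta$ is real and smooth, with
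\begin{equation}\label{beta}
\beta'(0)=0,\qquad |\beta^{(k)}(s)|\le C_k\la s\ra^{1+\sigma-k}\quad(k\ge0),\qquad\sigma<2 .
\end{equation}
On a soliton of the unperturbed equation with mass $m$, momentum $\bp$ and centre $\bq$, the energy of \eqref{NLS} equals a function of $m$ plus
\begin{equation}\label{Hmech}
\Hm(\bp,\bq):=\frac{|\bp|^2}{2m}+\epsilon\Ve(\bq),\qquad \Ve(\bq):=\int V(x+\bq)\,b_m^2(x)\,dx,
\end{equation}
where $b_m$ is the profile of the soliton. An accelerated soliton may radiate, so $\Hm$ need not be conserved. Bambusi and Maspero \cite{BM} showed that, if it starts at size $\epsilon$, it nevertheless varies only by $O(\epsilon^{3/2})$ over times longer than any power of $1/\epsilon$. Our purpose is to give a simpler proof of their theorem.

Earlier works on solitons in a potential either derive Newton's law on much shorter time intervals \cite{FGJS,JFGS,HZ}, or use dispersion to describe the limit $t\to\infty$, for instance near the bottom of a well \cite{GS}. The proof in \cite{BM}, which is the only one we know of, follows the Hamiltonian method of \cite{Bam}. It constructs canonical coordinates by a Darboux theorem, and then removes the terms of the Hamiltonian that are linear in the field by Lie transforms. These changes of variables translate the field by an amount depending on the field itself, so they are not smooth on $H^1$. Most of \cite{BM} is spent on a calculus for such maps and on following the Hamiltonian through them.

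Here we only subtract from the field a Schwartz function depending on the parameters of the soliton. This operation is not canonical. No harm results, because the conservation laws can be used in the original variables.

The ingredients have the following origins. The function we subtract describes an almost invariant slow manifold. Its construction is a variant of a classical iteration \cite{Fra,Mac}; see \cite{KW} for the history, including Neishtadt's contribution, and for fast variables governed by a PDE. Replacing normal forms by a corrected soliton is the idea of the refined profiles of Cuccagna and Maeda \cite{CM1,CM2}, who used it to simplify proofs of asymptotic stability. The splitting along the generalized kernel goes back to Weinstein \cite{Wei}. The linear estimate with a drift is due to Beceanu \cite{Bec} (see also \cite{Bam}), and our proof of it is a version of his. The last step, which deduces the freezing of $\Hm$ from that of the quadratic energy of the field, is taken from \cite{BM}.

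\subsection{Main result}
All function spaces are regarded as real vector spaces, and $D$ is the real differential on $\C=\R^2$. We put
\[
\la u_1,u_2\ra:=2\,{\rm Re}\int u_1\overline{u_2}\,dx,\qquad \omega(u_1,u_2):=\la\im u_1,u_2\ra .
\]
For $\theta=(\bq,\alpha)\in\R^4$ let $(g_\theta u)(x):=e^{\im\alpha}u(x-\bq)$. The generators of this group are $A_j:=-\partial_{x_j}$ for $j\le3$, and $A_4:=\im$.

The assumptions are those of \cite{BM}. Two of them concern the profile.
\begin{itemize}
\item[(H1)] For $\cE$ in an open interval $\cI$ there is a smooth family of positive radial Schwartz functions $b$ solving
\begin{equation}\label{ground}
-\Delta b+\cE b-f(b)=0 .
\end{equation}
\item[(H2)] The mass $m:=\frac12\int b^2$ satisfies $dm/d\cE>0$.
\end{itemize}
We can therefore write $b=b_m$ and $\cE=\cE(m)$. Note that $\cE>0$, because $-\cE$ is the bottom of the spectrum of $-\Delta-\beta'(b^2)$ and $\cI$ is open. The other assumptions concern the linearized operator
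\begin{equation}\label{L}
L:=\im(\Delta-\cE)+B,\qquad Bu:=\im\,Df(b)u ,
\end{equation}
which is complexified when we speak of its spectrum.
\begin{itemize}
\item[(H3)] $\ker L$ is spanned by $A_1b,\dots,A_4b$.
\item[(H4)] $L$ has no resonance at the thresholds $\pm\im\cE$.
\item[(H5)] $L$ has no eigenvalue other than $0$.
\end{itemize}
With the sign convention of \cite{BM}, the solitons are
\[
\eta_m(\bp,\bq)(x):=e^{-\im\bp\cdot(x-\bq)/2m}\,b_m(x-\bq).
\]
For $p=(\bp,p_4)\in\R^4$ near $0$, let $\chi_p:=\eta_{m+p_4/2}(\bp,0)$. If $\psi$ is close to the orbit $\{g_\theta b_m\}$, we call \emph{symplectic parameters} of $\psi$ the locally unique solution $(p,\theta)$ of
\begin{equation}\label{symp}
\omega(g_{-\theta}\psi-\chi_p,A_j\chi_p)=0,\qquad
\omega(\partial_{p_j}\chi_p,g_{-\theta}\psi-\chi_p)=0,\qquad j=1,\dots,4 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{BM}}]\label{main}
Assume (H1)--(H5). Let $r\ge1$ be an integer, let $K_1,K_2,T_0>0$, and let $\cJ\subset m(\cI)$ be compact. There are $\epsilon_r,C_1>0$ with the following property. Suppose that $0<\epsilon<\epsilon_r$ and that $\psi_0\in H^1$ satisfies
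\begin{equation}\label{data}
\norm{\psi_0-e^{\im\bar\alpha}\eta_m(\bar\bp,\bar\bq)}_{H^1}\le K_1\epsilon^{1/2},\qquad \Hm(\bar\bp,\bar\bq)<K_2\epsilon
\end{equation}
for some $m\in\cJ$ and some $\bar\bp,\bar\bq,\bar\alpha$. Then the $H^1$ solution of \eqref{NLS} with datum $\psi_0$ exists for $|t|\le T_0\epsilon^{-r}$, and on this interval there are smooth functions $\bp,\bq,\alpha$ such that
\begin{gather}
\norm{\psi(t)-e^{\im\alpha(t)}\eta_m(\bp(t),\bq(t))}_{H^1}\le C_1\epsilon^{1/2},\label{close}\\
|\Hm(\bp(t),\bq(t))-\Hm(\bp(0),\bq(0))|\le C_1\epsilon^{3/2}.\label{freeze}
\end{gather}
Both estimates also hold when $\bp,\bq,\alpha$ are taken from the symplectic parameters of $\psi(t)$.
\end{theorem}

\begin{remark}
The last sentence of the theorem matters, since \eqref{close} alone determines $\bp$ only up to $O(\epsilon^{1/2})$, which is its whole size. The symplectic parameters are the ones used in the proof in \cite{BM}. That proof works near a reference mass fixed in advance; the set $\cJ$ makes the dependence on the mass explicit.
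\end{remark}

\subsection{Scheme of the proof}
Put $\mu:=\epsilon^{1/2}$. In Section \ref{sec:coord} we factor out the symmetries and split what remains by a fixed linear projection. The equation becomes
\[
\dot z=\mu Z(z,\phi),\qquad \dot\phi=L\phi+\mu\Pi G(z,\phi),
\]
where $z\in\R^7$ describes the soliton and $\phi$ is the rescaled field. By conservation of mass and energy, it suffices to show that the quadratic energy $H_L(\phi)$ varies by $O(\mu)$.

In Section \ref{sec:slow} we find a graph $\phi=\Phi(z)$ of height $O(\mu)$ which is invariant up to an error $O(\mu^{r+1})$. Over a time $\mu^{-2r}$ this error has $L^2_t$ norm $O(\mu)$. In Section \ref{sec:est} we deduce that $\xi=\phi-\Phi(z)$ is bounded in $L^2_tW^{1,6}_x$. Apart from the same error, the derivative of $H_L(\xi)$ is $O(\mu\norm\xi^2_{W^{1,6}})$, and the theorem follows by integration.

Three known results are used without proof, and each is stated where it is needed. They are the local Cauchy theory in $H^1$, and the Strichartz estimates for the two autonomous groups $e^{\im t\Delta}$ and $e^{tL}$. The time dependent Strichartz estimate, which \cite{BM} quotes, is derived in the Appendix.

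\section{Adapted coordinates and conservation laws}\label{sec:coord}

We write $b=b_m$, $\norm\cdot_s$ for the norm of $L^s(\R^3)$, and $\cS$ for the Schwartz space. A number $M$, bounding the rescaled solution, will be chosen at the end. The constants in $\lesssim$ and $O(\cdot)$, and the smallness required of $\mu$, may depend on $M,\beta,V,r,K_1,K_2,T_0,\cJ$, but on nothing else.

Normalize $\beta(0)=0$. The local theory \cite[Chapter 4]{Caz} states that, for $\psi_0\in H^1$, equation \eqref{NLS} has a unique maximal solution in $C_tH^1\cap C^1_tH^{-1}$. This solution belongs to $L^2_tW^{1,6}$ on compact time intervals, and it continues as long as its $H^1$ norm is bounded. It conserves $\norm\psi_2$ and
\[
H(\psi):=\int\left(|\nabla\psi|^2-\beta(|\psi|^2)+\epsilon V|\psi|^2\right)dx .
\]

Let $e_j:=\partial_{p_j}\chi_p|_{p=0}$, that is, $e_j=-\im x_jb/2m$ for $j\le3$ and $e_4=\frac12\partial_mb_m$. Since $b$ is real and even and $\int b^2=2m$,
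\begin{equation}\label{basis}
\omega(e_j,A_kb)=\delta_{jk},\qquad\omega(e_j,e_k)=\omega(A_jb,A_kb)=0 .
\end{equation}
Multiplying \eqref{ground} by $x_j$, or differentiating it in $m$, we get
\begin{equation}\label{Le}
Le_j=c_jA_jb,\qquad c_1=c_2=c_3=-1/m,\qquad c_4=\cE'(m)/2 .
\end{equation}
Define
\[
P_j(u):=\omega(u,A_jb),\qquad Q_j(u):=\omega(e_j,u),\qquad \Pi u:=u-P(u)\cdot e-Q(u)\cdot Ab .
\]
By \eqref{basis}, $\Pi$ is a projection onto $\{P=Q=0\}$. The operator $\im L=-\Delta+\cE-Df(b)$ is self-adjoint, so the form $\omega(Lu_1,u_2)$ is symmetric. Together with \eqref{Le} and $LA_jb=0$, this gives
\begin{equation}\label{PL}
P_j(Lu)=0,\qquad Q_j(Lu)=c_jP_j(u),\qquad \Pi L=L\Pi .
\end{equation}

\begin{lemma}\label{coord}
If $d:=\norm{\psi-g_{\bar\theta}b}_{H^1}$ is small enough, there is a unique $\theta=(\bq,\alpha)$ near $\bar\theta$ such that
\begin{equation}\label{dec}
\psi=g_\theta(b+\mu u),\qquad u=a\cdot e+\phi,\qquad a=(\ba,a_4)\in\R^4,\qquad \phi=\Pi\phi .
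\end{equation}
It depends smoothly on $\psi$ in the $H^{-1}$ topology, and $|a|+\norm\phi_{H^1}\le Cd/\mu$, with $C$ depending only on $\beta$ and $\cJ$.
\end{lemma}
\begin{proof}
We have to solve $Q(g_{-\theta}\psi-b)=0$. The left side equals $\omega(g_\theta e,\psi)-Q(b)$, which is smooth on $\R^4\times H^{-1}$. At $(\bar\theta,g_{\bar\theta}b)$ it vanishes, and its $\theta$-derivative is $-I$. The implicit function theorem gives $\theta=\bar\theta+O(d)$, whence $\mu\norm u_{H^1}=\norm{\psi-g_\theta b}_{H^1}=O(d)$.
\end{proof}

We now write the equations of motion. Let
\[
N(u):=\mu^{-2}\big(f(b+\mu u)-f(b)-\mu Df(b)u\big).
\]
Then $N(0)=0$, and Taylor's formula gives
\begin{equation}\label{Ndiff}
N(u+\xi)-N(u)=\int_0^1\!\!\int_0^1D^2f(b+\mu\tau u_s)[u_s,\xi]\,d\tau\,ds,\qquad u_s:=u+s\xi .
\end{equation}
By \eqref{beta}, $|D^2f(y)|\lesssim|y|+|y|^3$ and $|D^3f(y)|\lesssim1+|y|^2$. Since $H^1\subset L^6$, for $y$ in a bounded subset of $H^1$ we have
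\begin{equation}\label{D2f}
\norm{D^2f(y)}_2\lesssim1,\qquad
\norm{\nabla(D^2f(y))}_2\lesssim\norm{\nabla y}_2+\norm y_6^2\norm{\nabla y}_6\lesssim1+\norm{\nabla y}_6 .
\end{equation}
In particular, by H\"older's inequality with $\frac56=\frac12+\frac16+\frac16$, $N$ maps bounded subsets of $H^1$ into bounded subsets of $L^{6/5}$, uniformly in $\mu$.

Along a solution of the form \eqref{dec}, the function $\theta$ is $C^1$. Define $w\in\R^4$ by $\dot\theta=(0,0,0,\cE)+\mu w$. Substitution in \eqref{NLS} gives
\begin{equation}\label{equ}
\dot u=Lu-w\cdot Ab+\mu G,\qquad G:=\im N(u)-\im V(\cdot+\bq)(b+\mu u)-w\cdot Au .
\end{equation}
Applying $Q$, and using $Q(u)=0$ and \eqref{PL}, we get
\begin{equation}\label{eqw}
w_j=c_ja_j+\mu Q_j(G).
\end{equation}
This is a linear system for $w$, with matrix $\delta_{jk}+\mu Q_j(A_ku)$. Put $z:=(a,\bq)\in\R^7$. For $u$ bounded in $H^1$ and $\mu$ small, the system defines a bounded function $w=w(z,\phi)$, and hence also a function $G=G(z,\phi)$. Applying $P$ and $\Pi$ to \eqref{equ}, we arrive at
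\begin{equation}\label{system}
\dot z=\mu Z(z,\phi),\qquad\dot\phi=L\phi+\mu\Pi G(z,\phi),\qquad Z:=(P(G),w_1,w_2,w_3).
\end{equation}

The conservation laws enter only through the next lemma. Set
\[
\fh(z):=\frac{|\ba|^2}{2m}+\Ve(\bq),\qquad H_L(\phi):=\frac12\la\im L\phi,\phi\ra .
\]

\begin{lemma}\label{cons}
Suppose that the solution has the form \eqref{dec} on $[0,T]$, with
\begin{equation}\label{boot}
|a(t)|+\norm{\phi(t)}_{H^1}\le M,\qquad 0\le t\le T .
\end{equation}
Then $a_4$ and $\fh(z)+H_L(\phi)$ stay within $O(\mu)$ of their initial values on $[0,T]$.
\end{lemma}
\begin{proof}
Since $a_4=P_4(u)=\la u,b\ra$, we have $\norm\psi_2^2=2m+\mu a_4+O(\mu^2)$. This proves the first claim. By \eqref{ground}, $b$ is a critical point of $S:=H|_{\epsilon=0}+\cE\norm\cdot_2^2$, and
\[
S(b+\mu u)=S(b)+\mu^2H_L(u)-\mu^3\int_0^1\la N(su),u\ra\,ds .
\]
Adding the potential energy, we find
\[
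H(\psi)+\cE\norm\psi_2^2=S(b)+\mu^2\big(H_L(u)+\Ve(\bq)\big)+O(\mu^3).
\]
The left side is conserved. By \eqref{basis}--\eqref{PL}, $H_L(u)=\frac{|\ba|^2}{2m}-\frac12c_4a_4^2+H_L(\phi)$, so the second claim follows from the first.
\end{proof}

\section{Slow manifold}\label{sec:slow}

\begin{definition}
Let $\Phi$ be a smooth function of $z=(a,\bq)$, $|a|\le M$, $\bq\in\R^3$, which depends on the small parameter $\mu$ and takes values in $\cS$ or in $\R^n$. We write $\Phi=\cO(\mu^k)$ if, for each multi-index $\gamma$, the values of $\mu^{-k}\partial_z^\gamma\Phi$ lie in a bounded set independent of $z$ and $\mu$.
\end{definition}

The graph $\phi=\Phi(z)$ is invariant under \eqref{system} when $L\Phi+\mu\cK(\Phi)=0$, where
\[
\cK(\Phi)(z):=\Pi G(z,\Phi(z))-\partial_z\Phi(z)\,Z(z,\Phi(z)).
\]
In this section we solve this equation to any finite order.

\begin{theorem}\label{slow}
For $\mu$ small there is a function $\Phi=\cO(\mu)$, with values in $\Pi\cS$, such that
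\[
R:=L\Phi+\mu\cK(\Phi)=\cO(\mu^{r+1}).
\]
\end{theorem}

The proof rests on the gap between $0$ and the essential spectrum of $L$.

\begin{lemma}\label{inverse}
The operator $L:\Pi\cS\to\Pi\cS$ has a continuous inverse, with bounds uniform for $m\in\cJ$.
\end{lemma}
\begin{proof}
It is injective by (H3). The self-adjoint operator $\im L$ has essential spectrum $[\cE,\infty)$, so it has a bounded inverse on the orthogonal complement of its kernel. The bound is locally uniform in $m$, because the kernel has constant dimension. If $y\in\Pi\cS$, then $\la\im y,A_jb\ra=P_j(y)=0$. Hence $\im Lu=\im y$ has a solution with $\norm u_2\lesssim\norm y_2$. Now
\[
u=(-\Delta+\cE)^{-1}\big(Df(b)u+\im y\big),
\]
and $Df(b)$ has Schwartz entries. This identity bounds all Sobolev norms of $u$ by induction. Then $Df(b)u$ is bounded in $\cS$, and by the same identity so is $u$. Finally $L\Pi u=\Pi y=y$.
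\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
We first check that, for $\Phi,\Psi=\cO(1)$ with values in $\Pi\cS$,
\begin{equation}\label{lip}
\cK(\Phi)=\cO(1),\qquad\text{and}\qquad \Phi-\Psi=\cO(\mu^k)\ \Longrightarrow\ \cK(\Phi)-\cK(\Psi)=\cO(\mu^k).
\end{equation}
Put $u=a\cdot e+\Phi$. The map $\Phi\mapsto N(u)$ has these two properties by \eqref{Ndiff}, since all $(x,z)$-derivatives of the factor $D^2f(\cdots)$ are bounded. The map $\Phi\mapsto V(\cdot+\bq)(b+\mu u)$ has them because all derivatives of $V$ are bounded. The inverse of the matrix $W=I+\cO(\mu)$ of the system \eqref{eqw} has them because $W_1^{-1}-W_2^{-1}=W_1^{-1}(W_2-W_1)W_2^{-1}$. Both properties are preserved by sums, by products, and by the operators $\partial_z,A_j,P,Q,\Pi$. They therefore hold in turn for $w$, $G$, $Z$ and $\cK$.

Since $\cK(\Phi)$ again takes values in $\Pi\cS$, we may define
\begin{equation}\label{iter}
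\Phi_0:=0,\qquad\Phi_{k+1}:=-\mu L^{-1}\cK(\Phi_k),\qquad k=0,\dots,r .
\end{equation}
By Lemma \ref{inverse}, \eqref{lip} and induction, $\Phi_k=\cO(\mu)$ and $\Phi_{k+1}-\Phi_k=\cO(\mu^{k+1})$. Take $\Phi:=\Phi_r$. Then $R=L(\Phi_r-\Phi_{r+1})=\cO(\mu^{r+1})$.
\end{proof}

\section{Estimates}\label{sec:est}

On a time interval $[0,T]$ we use the spaces
\[
X:=C_tH^1\cap L^2_tW^{1,6},\qquad Y:=L^2_tW^{1,6/5}.
\]
We show that $\xi:=\phi-\Phi(z)$ solves a linear equation with a small drift $v(t)\in\R^4$,
\begin{equation}\label{lin}
\dot\xi=L\xi+v(t)\cdot A\xi+F .
\end{equation}
We then give two estimates for this equation and conclude.

\begin{lemma}\label{eqxi}
Assume \eqref{boot}. Then $\xi=\Pi\xi\in X$ solves \eqref{lin} with $v$ continuous and
\begin{equation}\label{Fbound}
|v(t)|\lesssim\mu,\qquad\norm{F(t)}_{W^{1,6/5}}\lesssim\mu\norm{\xi(t)}_{W^{1,6}}+\mu^{r+1}.
\end{equation}
\end{lemma}
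\begin{proof}
We have $\xi\in X$ because $\psi\in X$. Write $[G]:=G(z,\phi)-G(z,\Phi(z))$, and similarly for $N,w,Z$. By \eqref{system} and the definition of $R$,
\[
\dot\xi=L\xi+\mu\Pi[G]-\mu\,\partial_z\Phi\,[Z]+R .
\]
This is \eqref{lin} with $v=-\mu w$, where $w=w(z,\phi)$, and
\begin{equation}\label{F}
F=\mu\big([G]+w\cdot A\xi\big)-\mu(1-\Pi)[G]-\mu\,\partial_z\Phi\,[Z]+R .
\end{equation}
With $U:=a\cdot e+\Phi(z)$, which is bounded in $\cS$, we have
\begin{equation}\label{dG}
[G]+w\cdot A\xi=\im[N]-\im\mu V(\cdot+\bq)\xi-[w]\cdot AU .
\end{equation}
Put $\nu:=\norm\xi_{W^{1,6}}$, and note that $\norm\xi_6\lesssim\min(1,\nu)$. We apply \eqref{Ndiff} with $u_s=U+s\xi$, for which $\norm{u_s}_{H^1}\lesssim1$ and $\norm{\nabla u_s}_6\lesssim1+\nu$. The Leibniz rule, \eqref{D2f} and H\"older's inequality with exponents $2,6,6$ give
\[
\norm{[N]}_{W^{1,6/5}}\lesssim(1+\nu)\norm\xi_6+\nu\lesssim\nu .
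\]
Also $\norm{V(\cdot+\bq)\xi}_{W^{1,6/5}}\lesssim\norm V_{W^{1,3/2}}\,\nu$. Since $P$ and $Q$ are pairings with Schwartz functions, \eqref{dG} now gives $|P[G]|+|Q[G]|\lesssim\nu+|[w]|$. But $[w]=\mu Q[G]$ by \eqref{eqw}, so for $\mu$ small
\[
|[w]|+|P[G]|+|Q[G]|\lesssim\nu .
\]
Thus each of the first three terms of \eqref{F} is $O(\mu\nu)$ in $W^{1,6/5}$. The last term is bounded by Theorem \ref{slow}.
\end{proof}

In the next two lemmas, $\xi\in X$ is any solution of \eqref{lin} with $F\in Y$ and $v$ continuous, and $\kappa:=\sup_{[0,T]}|v|$. The first one is proved in the Appendix.

\begin{lemma}\label{stri}
There are $\kappa_0,C_0>0$, depending only on $\beta$ and $\cJ$, such that, if $\kappa\le\kappa_0$ and $\xi=\Pi\xi$, then
\[
\norm\xi_X\le C_0\big(\norm{\xi(0)}_{H^1}+\norm F_Y\big).
\]
\end{lemma}

\begin{lemma}\label{energy}
For $0\le t\le T$,
\[
|H_L(\xi(t))-H_L(\xi(0))|\lesssim\kappa\norm\xi_X^2+\norm\xi_X\norm F_Y .
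\]
\end{lemma}
\begin{proof}
Suppose first that $\xi$ takes values in $\bigcap_kH^k$. We have $\la\im L\xi,L\xi\ra=0$ and $\la(-\Delta+\cE)\xi,A_j\xi\ra=0$, so
\[
\frac d{dt}H_L(\xi)=-\la Df(b)\xi,v\cdot A\xi\ra+\la\nabla\xi,\nabla F\ra+\la(\cE-Df(b))\xi,F\ra .
\]
As $Df(b)\in L^{3/2}\cap L^\infty$, the right side is bounded by a constant times
\[
\kappa\norm\xi_{W^{1,6}}^2+\norm\xi_{W^{1,6}}\norm F_{W^{1,6/5}},
\]
and we integrate in time. In general we apply this to $J_n\xi$, where $J_n:=e^{\Delta/n}$. This function tends to $\xi$ in $X$, and it solves \eqref{lin} with the source $J_nF+J_nB\xi-BJ_n\xi$, which tends to $F$ in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $t\ge0$. Indeed, $\overline{\psi(-t)}$ is also a solution, and conjugation acts on the coordinates \eqref{dec} by $(\ba,a_4,\bq,\alpha,\phi)\mapsto(-\ba,a_4,\bq,-\alpha,\bar\phi)$.

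Since $\Ve$ is bounded, \eqref{data} gives $\bar\bp=O(\mu)$, so $\psi_0$ is within $O(\mu)$ of $g_{(\bar\bq,\bar\alpha)}b$ in $H^1$. By Lemma \ref{coord}, $|a(0)|+\norm{\phi(0)}_{H^1}\le K$, with $K$ independent of $\mu$ and $M$. We now choose
\[
K':=\Big(K^2+1+\max_{m\in\cJ}4m\norm{\Ve}_\infty\Big)^{1/2},\qquad M:=K'+C_0K+3 .
\]

Let $T\le T_0\mu^{-2r}$ be such that the solution exists and satisfies \eqref{boot} on $[0,T]$. By \eqref{Fbound},
\[
\norm F_Y\lesssim\mu\norm\xi_X+T^{1/2}\mu^{r+1}\lesssim\mu\,(\norm\xi_X+1).
\]
Moreover $\phi-\xi=\Phi(z)$ is $O(\mu)$ in $H^1$. For $\mu$ small, Lemma \ref{stri} therefore yields
\begin{equation}\label{xibound}
\norm\xi_X\le C_0K+1,\qquad\sup_{[0,T]}\norm\phi_{H^1}\le C_0K+2,\qquad\norm F_Y\lesssim\mu .
\end{equation}
By Lemma \ref{energy}, $H_L(\xi)$ varies by $O(\mu)$, and so does $H_L(\phi)=H_L(\xi)+O(\mu)$. Lemma \ref{cons} then gives
\begin{equation}\label{hfrozen}
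|\fh(z(t))-\fh(z(0))|+|a_4(t)-a_4(0)|\lesssim\mu,\qquad0\le t\le T .
\end{equation}
In particular $|a(t)|\le K'$ for $\mu$ small. Together with \eqref{xibound}, this shows that \eqref{boot} holds with $M-1$ in place of $M$. By continuity, the local theory and Lemma \ref{coord}, we can take $T=T_0\mu^{-2r}=T_0\epsilon^{-r}$.

Set $\bp:=\mu\ba$. Then $\Hm(\bp,\bq)=\mu^2\fh(z)$, so \eqref{freeze} follows from \eqref{hfrozen}, while \eqref{close} follows from \eqref{dec} and \eqref{boot}. Because $\bp=O(\mu)$, both estimates survive any change of size $O(\mu^2)$ in $(\bp,\bq,\alpha)$. We may thus replace these $C^1$ functions by smooth uniform approximations.

It remains to check that the symplectic parameters are within $O(\mu^2)$ of $(\mu a,\theta)$. We have $g_{-\theta}\psi-\chi_{\mu a}=\mu\phi+O(\mu^2)$ in $L^2$, and $P(\phi)=Q(\phi)=0$. Hence the left sides of \eqref{symp} are $O(\mu^2)$ at $(\mu a,\theta)$. By \eqref{basis}, their Jacobian there is $-I+O(\mu)$. Their second derivatives are bounded, as one sees by moving $g_{-\theta}$ onto the Schwartz factors. The inverse function theorem gives a zero within $O(\mu^2)$ of $(\mu a,\theta)$, unique in a ball of fixed radius.
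\end{proof}

\appendix
\section{Proof of Lemma \ref{stri}}

We use two published estimates. Their constants do not depend on $T$. The first is the endpoint estimate of Keel and Tao \cite{KT}:
\begin{equation}\label{KT}
\dot y=\im\Delta y+F\quad\Longrightarrow\quad\norm y_{L^\infty_tL^2\cap L^2_tL^6}\lesssim\norm{y(0)}_2+\norm F_{L^2_tL^{6/5}} .
\end{equation}
The second is its analogue for the autonomous operator $L$, at a fixed mass:
\begin{equation}\label{auto}
\dot y=Ly+F\quad\Longrightarrow\quad\norm{\Pi y}_{L^2_tL^6}\lesssim\norm{y(0)}_2+\norm F_{L^2_tL^{6/5}} .
\end{equation}
This is \cite[Theorem 1.3]{Bec}, applied to the system for $(y,\bar y)$. That theorem covers matrix Schr\"odinger operators of this form, with potential in $L^{3/2}$, which have no eigenvalue or resonance in the essential spectrum. It bounds the projection of the solution on the continuous spectrum. In our case (H5) excludes the eigenvalues and (H4) the threshold resonances. A resonance in the interior would be an eigenvalue, by Agmon's argument \cite[Lemma 4]{ES}. The projection is $\Pi$, because $L$ commutes with $\Pi$, is nilpotent on its kernel, and has no eigenvalue on its range.

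\medskip\noindent\emph{Step 1: the free flow with drift.}
The propagator of $\im(\Delta-\cE)+v(t)\cdot A$ is
\[
U_v(t,s)=g_{\int_s^tv}\,e^{\im(t-s)(\Delta-\cE)} .
\]
It satisfies \eqref{KT}, since the $g_\theta$ commute with $\Delta$ and preserve all Lebesgue norms. Put $\Gamma_vF(t):=\int_0^tU_v(t,s)F(s)\,ds$ and $\rho(x):=\la x\ra^{-3}$. We shall use the elementary bounds
\begin{equation}\label{weights}
\norm{\rho^{-1}By}_2+\norm{By}_{6/5}+\norm{\rho\,\Pi y}_2\lesssim\norm{\rho y}_2\lesssim\norm y_6 .
\end{equation}

Let $\tau=t-s>0$ and $\kappa\le1$. The integral kernel of $U_0(t,s)$ is
\[
(4\pi\im\tau)^{-3/2}e^{-\im\cE\tau}e^{\im|x-x'|^2/4\tau}.
\]
Since $|\int_s^tv|\le\kappa\tau$, the kernel of $U_v(t,s)$ differs from it by a phase of size at most $2\kappa(\tau+|x-x'|)$. Using unitarity, or else the Hilbert--Schmidt norm and $\la x\ra\rho\in L^2$, we get
\[
\norm{\rho\,(U_v-U_0)(t,s)\,\rho}_{L^2\to L^2}\lesssim\min\big\{1,\ \tau^{-3/2},\ \kappa(1+\tau)\tau^{-3/2}\big\}.
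\]
Let $\delta(\kappa)$ be the integral of the right side over $\tau>0$. By dominated convergence, $\delta(\kappa)\to0$ as $\kappa\to0$. Writing $\norm y_\rho:=\norm{\rho y}_{L^2_tL^2}$, Young's inequality and \eqref{weights} give
\begin{equation}\label{small}
\norm{(\Gamma_v-\Gamma_0)B\xi}_\rho\lesssim\delta(\kappa)\norm\xi_\rho .
\end{equation}

\medskip\noindent\emph{Step 2: the estimate in $L^2$.}
We claim that, for $\kappa$ small, every solution $\xi\in C_tL^2\cap L^2_tL^6$ of \eqref{lin} satisfies
\begin{equation}\label{L2}
\norm\xi_{L^\infty_tL^2\cap L^2_tL^6}\lesssim\Lambda:=\norm{\xi(0)}_2+\norm F_{L^2_tL^{6/5}}+\norm{(1-\Pi)\xi}_{L^2_tL^6}.
\end{equation}
Duhamel's formula reads
\begin{equation}\label{duh}
\xi=U_v(\cdot,0)\xi(0)+\Gamma_vF+\Gamma_vB\xi .
\end{equation}
Split $\xi=\zeta+y$ with $\zeta:=\Gamma_0B\xi$. By \eqref{KT} and \eqref{small}, $\norm y_\rho\lesssim\Lambda+\delta(\kappa)\norm\xi_\rho$. On the other hand, $\zeta(0)=0$ and
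\[
\dot\zeta=\im(\Delta-\cE)\zeta+B\xi=L\zeta+By ,
\]
so \eqref{auto} and \eqref{weights} give $\norm{\Pi\zeta}_\rho\lesssim\norm y_\rho$. From $\xi=\Pi\zeta+\Pi y+(1-\Pi)\xi$ we obtain
\[
\norm\xi_\rho\lesssim\Lambda+\delta(\kappa)\norm\xi_\rho .
\]
For $\kappa$ small it follows that $\norm{B\xi}_{L^2_tL^{6/5}}\lesssim\norm\xi_\rho\lesssim\Lambda$. Applying \eqref{KT} to \eqref{duh} proves \eqref{L2}.

The constants can be taken uniform for $m\in\cJ$. Indeed, a small change of $m$ changes $\cE$ by a small amount, which can be included in $v_4$. It changes $B$ and $\Pi$ by operators that are small from $L^6$ to $L^{6/5}$ and to $L^6$ respectively, and these terms are absorbed by the left side of \eqref{L2}. So \eqref{L2} holds uniformly near each mass, and $\cJ$ is compact.

\medskip\noindent\emph{Step 3: the estimate in $H^1$.}
If $\xi=\Pi\xi\in X$, the last term of $\Lambda$ vanishes. The derivative $\partial_j\xi$ solves \eqref{lin} with source $\partial_jF+(\partial_jB)\xi$, and
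\[
\norm{(\partial_jB)\xi}_{6/5}+\norm{(1-\Pi)\partial_j\xi}_6\lesssim\norm\xi_6 .
\]
Applying \eqref{L2} first to $\xi$ and then to each $\partial_j\xi$ proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{Bam} D. Bambusi, Asymptotic stability of ground states in some Hamiltonian PDEs with symmetry, \emph{Comm. Math. Phys.} 320 (2013), 499--542.

\bibitem{BM} D. Bambusi and A. Maspero, Freezing of energy of a soliton in an external potential, \emph{Comm. Math. Phys.} 344 (2016), 155--191. Numbering as in arXiv:1503.08608.

\bibitem{Bec} M. Beceanu, New estimates for a time-dependent Schr\"odinger equation, \emph{Duke Math. J.} 159 (2011), 417--477. Numbering as in arXiv:0909.4029.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, AMS, 2003.

\bibitem{CM1} S. Cuccagna and M. Maeda, Coordinates at small energy and refined profiles for the nonlinear Schr\"odinger equation, arXiv:2004.01366.

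\bibitem{CM2} S. Cuccagna and M. Maeda, Revisiting asymptotic stability of solitons of nonlinear Schr\"odinger equations via refined profile method, arXiv:2111.02681.

\bibitem{ES} M. B. Erdo\u{g}an and W. Schlag, Dispersive estimates for Schr\"odinger operators in the presence of a resonance and/or an eigenvalue at zero energy in dimension three: II, \emph{J. Anal. Math.} 99 (2006), 199--249. Numbering as in arXiv:math/0504585.

\bibitem{Fra} S. J. Fraser, The steady state and equilibrium approximations: a geometrical picture, \emph{J. Chem. Phys.} 88 (1988), 4732--4738.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Solitary wave dynamics in an external potential, \emph{Comm. Math. Phys.} 250 (2004), 613--642.

\bibitem{GS} Z. Gang and I. M. Sigal, Relaxation of solitons in nonlinear Schr\"odinger equations with potential, \emph{Adv. Math.} 216 (2007), 443--490.

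\bibitem{HZ} J. Holmer and M. Zworski, Soliton interaction with slowly varying potentials, \emph{Int. Math. Res. Not.} (2008); arXiv:0709.0478.

\bibitem{JFGS} B. L. G. Jonsson, J. Fr\"ohlich, S. Gustafson and I. M. Sigal, Long time motion of NLS solitary waves in a confining potential, \emph{Ann. Henri Poincar\'e} 7 (2006), 621--660.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{KW} K. U. Kristiansen and C. Wulff, Exponential estimates of symplectic slow manifolds, arXiv:1208.4219.

\bibitem{Mac} R. S. MacKay, Slow manifolds, in \emph{Energy Localisation and Transfer}, World Scientific, 2004, 149--192.

\bibitem{Wei} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}
\end{document}
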